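\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Kth}{K_\theta}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Po}{\mathcal P}
\newcommand{\vep}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title{Truncated Toeplitz operators with symbols in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $2<p<\infty$ we describe the inner functions $\theta$ such that every bounded truncated Toeplitz operator on $\Kth$ has a symbol in $L^p$. This property is equivalent to an embedding theorem, to a factorization theorem, and to the existence of a majorant in $\Kth$ for the function $(d\,|\theta'|)^{1-p/2}$, where $d$ is the distance to a sublevel set of $\theta$. Thus the theorem of Baranov, Bessonov and Kapustin on bounded symbols, and its geometric form due to Ma and Looi, are extended to the whole scale of exponents. Unlike the case $p=\infty$, a uniform bound for individual reproducing kernels is not sufficient.
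\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be the normalized Lebesgue measure on the boundary $\T$ of the unit disk $\D$. We write $H^p$ for the Hardy spaces and put $H^p_-=\overline{zH^p}$. Throughout the paper $\theta$ is a nonconstant inner function,
$$
K^p_\theta=H^p\cap\theta H^p_-,\qquad \Kth=K^2_\theta,\qquad
k_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\bar\lambda z}.
$$
If $P_+$ is the Riesz projection, then $P_\theta h=P_+h-\theta P_+(\bar\theta h)$ is a bounded projection of $L^p$ onto $K^p_\theta$ for $1<p<\infty$. By $\Sigma$ we denote the boundary spectrum of $\theta$, that is, the set of $\zeta\in\T$ with $\liminf_{z\to\zeta}|\theta(z)|=0$. Both $\theta$ and the elements of $K_\theta^p$ are analytic across $\T\setminus\Sigma$.

Baranov, Bessonov and Kapustin \cite{bbk} connected three problems about these spaces. We recall them and explain what is asked here.

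\subsection{Symbols}
The truncated Toeplitz operator with a symbol $\phi\in L^2$ acts on $\Kth\cap L^\infty$ by $A_\phi f=P_\theta(\phi f)$. It vanishes exactly when $\phi\in\theta H^2+\overline{\theta H^2}$ \cite[Theorem 3.1]{sar}, so an operator has many symbols. Sarason \cite{sar} asked whether a bounded operator always has a bounded one. Baranov, Chalendar, Fricain, Mashreghi and Timotin \cite{bcfmt} found counterexamples. They conjectured that bounded symbols always exist precisely when $\theta$ is \emph{one-component}, which means that some set $\{|\theta|<\vep\}$, $0<\vep<1$, is connected. Sufficiency was proved in \cite{bbk}, and necessity was recently proved by Ma \cite{ma} and by Looi \cite{looi}.

So symbols in $L^2$ exist for every $\theta$, and symbols in $L^\infty$ exist only for a narrow class. We answer the question in between: \emph{given $2<p<\infty$, for which $\theta$ does every bounded truncated Toeplitz operator have a symbol in $L^p$?} The only earlier result on it that we know is the necessary condition
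\begin{equation}\label{test}
\sup_{\lambda\in\D}\frac{\|k_\lambda\|_p}{\|k_\lambda\|_2^2}<\infty,
\end{equation}
which comes from the argument with rank-one operators in \cite[Section 5]{bcfmt}. For $p=\infty$ condition \eqref{test} is Aleksandrov's criterion for one-component functions \cite{al2}, and hence it is also sufficient. We will see that it is not sufficient for any finite $p>2$.

\subsection{Embeddings}
For a positive measure $\mu$ on $\T$, the notation $K^r_\theta\into L^s(\mu)$ means that $\|f\|_{L^s(\mu)}\le C\|f\|_r$ for all $f\in K^r_\theta$ continuous in $\overline\D$. Let $\C_2(\theta)$ be the class of finite complex measures $\mu$ with $\Kth\into L^2(|\mu|)$. Let $\M$ consist of the positive ones for which $C=1$ is admissible.

We use two theorems of Aleksandrov, see \cite{al1} and \cite[Section 1.2]{bbk}. First, continuous functions are dense in $K^r_\theta$ for $1<r<\infty$. Second, if $\mu\in\M$, then each $f\in\Kth$ has finite angular limits $\mu$-a.e., and $\|f\|_{L^2(\mu)}\le\|f\|_2$. The link with operators is the following.

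\begin{Thm}[{\cite[Theorem 2.1]{bbk}}]\label{quasi}
For a bounded truncated Toeplitz operator $A$ there is $\mu\in\C_2(\theta)$ such that $(Af,g)=\int f\bar g\,d\mu$ for $f,g\in\Kth$. If $0\le A\le I$, one can take $\mu\in\M$.
\end{Thm}

\subsection{Factorizations}
The third problem is to write a given function as
\begin{equation}\label{fact}
f=\sum_n g_nh_n,\qquad g_n,h_n\in\Kth,\qquad \sum_n\|g_n\|_2\|h_n\|_2<\infty.
\end{equation}
Since $h\mapsto\bar z\theta\bar h$ is an isometric involution of $\Kth$, this means that $z\bar\theta f$ lies in the Banach space $X$ of sums $\sum g_n\bar h_n$, normed by the infimum of $\sum\|g_n\|_2\|h_n\|_2$.

\begin{Thm}[{\cite[Theorem 2.3]{bbk}}]\label{dual}
The pairing $\langle\sum g_n\bar h_n,A\rangle=\sum(Ag_n,h_n)$ identifies $X$ isometrically with the dual of the space of compact truncated Toeplitz operators.
\end{Thm}

The main theorem of \cite{bbk} (Theorem 2.4 there) says that three properties are equivalent: all bounded truncated Toeplitz operators have bounded symbols; $K^1_{\theta^2}\into L^1(|\mu|)$ for all $\mu\in\C_2(\theta)$; all functions in $H^1\cap\bar z\theta^2H^1_-$ have the form \eqref{fact}.

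\section{Main results}

Fix any $\vep\in(0,1)$, and put
$$
\Omega=\{z\in\D:|\theta(z)|<\vep\},\qquad d(\zeta)=\operatorname{dist}(\zeta,\Omega),\qquad
\Lambda(\zeta)=\frac1{d(\zeta)\,|\theta'(\zeta)|}
$$
for $\zeta\in\T$. The function $d$ vanishes exactly on $\Sigma$, and there we set $\Lambda=\infty$. The constants implicit in $\lesssim$ and $\asymp$ depend only on the exponents, on $\vep$, and on $|\theta(0)|$.

\begin{Thm}\label{t1}
Let $2<p<\infty$ and $1/p+1/r=1$. The following are equivalent:

$1)$ every bounded truncated Toeplitz operator on $\Kth$ has a symbol in $L^p$;

$2)$ $K^r_{\theta^2}\into L^1(|\mu|)$ for every $\mu\in\C_2(\theta)$;

$3)$ every $f\in H^r\cap\bar z\theta^2H^r_-$ has the form \eqref{fact};

$4)$ there is $g\in\Kth$ such that $\Lambda^{p-2}\le|g|^2$ a.e. on $\T$;

$5)$ there is $g\in\Kth$ such that $\|k_\lambda\|_p^p\le|g(\lambda)|^2\|k_\lambda\|_2^{2p-2}$ for all $\lambda\in\D$.

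\noindent If $S_p$ is the best constant in the estimate $\inf\{\|\phi\|_p:A_\phi=A\}\le S_p\|A\|$, then $S_p^p\asymp\inf\|g\|_2^2$, the infimum being taken over the functions $g$ in $4)$.
\end{Thm}

The proof shows that it is enough to require 1) for compact operators. As $p\to\infty$, condition 4) formally becomes $\Lambda\in L^\infty$, and 5) becomes \eqref{test} with $p=\infty$. Both are forms of Aleksandrov's criteria for one-component functions \cite{al2}. Hence the results of \cite{bbk,looi,ma} are the endpoint case of Theorem \ref{t1}. We do not use or reprove the theorem of Ma and Looi.

Theorem \ref{t1} is deduced from a result with two free exponents.

\begin{Thm}\label{t2}
Let $1<r<2$, $0<s<r$, and $\alpha=s(2-r)/(r-s)$. The following are equivalent:

$1)$ $K^r_{\theta^2}\into L^s(|\mu|)$ for every $\mu\in\C_2(\theta)$;

$2)$ there is $g\in\Kth$ such that $\Lambda^\alpha\le|g|^2$ a.e. on $\T$;

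$3)$ $\int\Lambda^\alpha\,d|\mu|<\infty$ for every $\mu\in\C_2(\theta)$.

\noindent If $E$ is the supremum over $\mu\in\M$ of the norms of the embeddings in $1)$, then $E^{rs/(r-s)}\asymp\inf\|g\|_2^2$, the infimum being taken over the functions $g$ in $2)$.
\end{Thm}

In particular, property 1) depends on the pair $(r,s)$ only through $\alpha$. We also obtain conditions that involve no unknown majorant.

\begin{Cor}\label{leb}
The conditions of Theorem $\ref{t1}$ follow from $\Lambda\in L^{p-1}(m)$, and they imply $\Lambda\in L^{p-2}(m)$. Hence they hold for all $p<\infty$ if and only if $\Lambda\in L^q(m)$ for all $q<\infty$.
\end{Cor}

Both exponents $p-1$ and $p-2$ are sharp, see Section \ref{examples}.

\begin{Cor}\label{rad}
Let $\theta$ be the Blaschke product with zeros $1-\delta_n$, where $\delta_0=1$ and $0<\delta_{n+1}\le\delta_n/2$. The conditions of Theorem $\ref{t1}$ hold if and only if
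\begin{equation}\label{series}
\sum_n\delta_n^{p/2}\,\delta_{n+1}^{1-p/2}<\infty.
\end{equation}
On the other hand, \eqref{test} holds as soon as the terms of this series are bounded.
\end{Cor}

It follows that the set of exponents $p\in[2,\infty]$ for which all bounded operators have $L^p$ symbols can be any interval $[2,p_0]$ or $[2,p_0)$.

\section{Estimates for reproducing kernels}

For $z\in\D$ and $t\in\T$ put
$$
u(z)=1-|\theta(z)|^2,\qquad y(z)=1-|z|^2,\qquad \Po_z(t)=\frac{y(z)}{|t-z|^2},
$$
and let $I_z=\{t\in\T:|t-z|<2y(z)\}$. Then $m(I_z)\asymp y(z)$, $\|k_z\|_2^2=u(z)/y(z)$, and $|k_z(t)|=|\theta(t)-\theta(z)|/|t-z|$ a.e. Since $|k_0|\ge1-|\theta(0)|$, we have $u\gtrsim y$, and $\mu(\T)\lesssim1$ for $\mu\in\M$. The Schwarz--Pick lemma gives
\begin{equation}\label{sp}
|\theta'|\le u/y,\qquad |\nabla\log u|\le2/y.
\end{equation}

Write $\Po h(z)=\int h\Po_z\,dm$. For a function $v$ in $\D$ let $v^*(t)=\sup\{|v(z)|:t\in I_z\}$. We need the classical weak type estimate (see \cite{ga})
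\begin{equation}\label{weak}
m\{(\Po h)^*+(P_+h)^*>\tau\}\lesssim\|h\|_1/\tau.
\end{equation}

By L\"owner's lemma, $\theta$ carries the measure $\Po_z\,dm$ to $\Po_{\theta(z)}\,dm$. Therefore it carries the probability measure
$$
d\pi_z=\frac{|k_z|^2\,dm}{\|k_z\|_2^2}=\frac{|\theta-\theta(z)|^2\,\Po_z\,dm}{u(z)}
$$
to $m$. In particular, with an absolute constant $C_0$,
\begin{equation}\label{low}
\int|\theta-\theta(z)|^{3/2}\,\Po_z\,dm=u(z)\int|\xi-\theta(z)|^{-1/2}\,dm(\xi)\le C_0u(z).
\end{equation}

The first lemma goes back to Dyakonov; see \cite[Proposition 4.1]{bbk} and its proof. The inequality in $\D$ follows from Smirnov's maximum principle.

\begin{Lem}\label{outer}
If $g_n\in\Kth$ and $0<\sum\|g_n\|_2^2<\infty$, then the outer function $g$ with $|g|^2=\sum|g_n|^2$ on $\T$ belongs to $\Kth$, and $\sum|g_n|^2\le|g|^2$ in $\D$.
\end{Lem}

\begin{Lem}\label{cover}
Let $u\ge\delta>0$ on a set $Z\subset\D$, and let $U=\bigcup_{z\in Z}I_z$. Then $\mu(U)\lesssim m(U)/\delta$ for all $\mu\in\M$. Also, there is $g\in\Kth$ with $|g|\ge1$ a.e. on $U$ and $\|g\|_2^2\lesssim m(U)/\delta$.
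\end{Lem}

\begin{proof}
By Vitali's lemma there are disjoint arcs $I_{z_n}$, $z_n\in Z$, whose fivefold dilations cover $U$. Put $g_n=k_{z_n}y(z_n)/u(z_n)$. Since $|k_z(t)|\ge(1-|\theta(z)|)/|t-z|$, we have $|g_n|\gtrsim1$ on the $n$th dilated arc, wherever the angular limit exists. Moreover, $\sum\|g_n\|_2^2=\sum y(z_n)/u(z_n)\lesssim m(U)/\delta$. Integrate $\sum|g_n|^2$ against $\mu$ to get the first claim, and apply Lemma \ref{outer} to get the second.
\end{proof}

The oscillation of functions from $\Kth$ will be controlled by
$$
Qh(z)=\int|h|\,|\theta-\theta(z)|\,\Po_z\,dm.
$$
For $\zeta\in\T\setminus\Sigma$ put $z_\zeta=(1-d(\zeta)/10)\zeta$. The use of the scale $d(\zeta)$, and of Bernstein-type estimates at this scale, comes from the embedding theorems of Volberg and Treil \cite{vt}, Aleksandrov \cite{al2}, and Baranov \cite{bar}.

\begin{Lem}\label{osc}
$1)$ If $g\in\Kth$, then $y|g'|\le Qg$ in $\D$.

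$2)$ Let $\zeta\in\T\setminus\Sigma$ and $z=z_\zeta$. Then $\Lambda\asymp1/u(z)$ on $I_z$; in particular, $\Lambda\gtrsim1$. For $h\in L^2$ we have
\begin{equation}\label{lift}
\big|P_\theta h(\zeta)-P_+h(z)+\theta(\zeta)P_+(\bar\theta h)(z)\big|\lesssim Qh(z).
\end{equation}
Consequently, $|g(\zeta)-g(z)|\lesssim Qg(z)$ for $g\in\Kth$.
\end{Lem}

\begin{proof}
1) Since $P_+(\bar\theta g)=0$, we have
$$
g'(z)=\int g(t)\big(1-\theta(z)\overline{\theta(t)}\big)\frac{\bar t\,dm(t)}{(1-z\bar t)^2}.
$$

2) Let $\sigma=\sum(1-|a_n|^2)\delta_{a_n}+2\sigma_0$, where $a_n$ are the zeros of $\theta$ and $\sigma_0$ is its singular measure. Outside $\Omega$ each Blaschke factor of $\theta$ has modulus at least $\vep$. So the canonical factorization gives
$$
\frac{u(w)}{y(w)}\asymp\int\frac{d\sigma(a)}{|1-\bar aw|^2}\quad(w\in\D\setminus\Omega),\qquad
|\theta'(t)|=\int\frac{d\sigma(a)}{|1-\bar at|^2}\quad(t\in\T\setminus\Sigma).
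$$
Write $d=d(\zeta)$. On the support of $\sigma$ we have $|1-\bar a\zeta|\ge d$. Hence both quantities above are comparable to $|\theta'(\zeta)|$ at all points within distance $d/2$ of $\zeta$. These points include $z$ and the arc $I_z$, which proves the first claim.

By \eqref{sp} we also get $|\theta(\zeta)-\theta(z)|\lesssim d|\theta'(\zeta)|\asymp u(z)$. Since $|\theta(t)-\theta(z)|\ge u(z)/2$, it follows that $|k_\zeta(t)|\lesssim|k_z(t)|$ for $|t-\zeta|\ge d/2$. The same holds for $|t-\zeta|<d/2$, because there $|k_\zeta(t)|\lesssim|\theta'(\zeta)|\asymp u(z)/y(z)\lesssim|k_z(t)|$. Now the left-hand side of \eqref{lift} equals
$$
\bigg|\int h\,\big(1-\theta(\zeta)\bar\theta\big)\Big(\frac1{1-\zeta\bar t}-\frac1{1-z\bar t}\Big)dm\bigg|
\le\int|h|\,|k_\zeta|\frac{y(z)\,dm}{|t-z|}\lesssim Qh(z).\qedhere
$$
\end{proof}

\section{From majorants to embeddings}

In this section and the next, $r,s,\alpha$ are as in Theorem \ref{t2}, and $1/p+1/r=1$.

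\begin{Prop}\label{suff}
Let $\mu\in\M$ and $J=\int\Lambda^\alpha d\mu<\infty$. Then
$$
\|f\|_{L^s(\mu)}\lesssim J^{1/s-1/r}\|f\|_r,\qquad f\in K^r_{\theta^2}.
$$
\end{Prop}

\begin{proof}
Note that $\mu(\Sigma)=0$. We have $K^r_{\theta^2}=K^r_\theta+\theta K^r_\theta$ with bounded projections, $\Kth$ is dense in $K^r_\theta$, and evaluations at points of $\T\setminus\Sigma$ are continuous. By Fatou's lemma it therefore suffices to consider $f\in\Kth$.

Let $\mu_n$, $n\in\mathbb Z$, be the restriction of $\mu$ to $\{2^n\le\Lambda<2^{n+1}\}$. For $h\in L^2$ put $v=|P_+h|+|P_+(\bar\theta h)|+\Po|h|$. By \eqref{lift}, $|P_\theta h(\zeta)|>\tau$ implies $I_{z_\zeta}\subset\{v^*>c\tau\}$. Also $u(z_\zeta)\asymp2^{-n}$ for $\mu_n$-almost all $\zeta$. Thus Lemma \ref{cover} and \eqref{weak} give the first of the inequalities
$$
\mu_n\{|P_\theta h|>\tau\}\lesssim2^n\|h\|_1/\tau,\qquad
\mu_n\{|P_\theta h|>\tau\}\le\|h\|_2^2/\tau^2,
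$$
and the second holds because $\mu\in\M$. Apply them to the two terms of $f=P_\theta(f\chi_{\{|f|>\tau\}})+P_\theta(f\chi_{\{|f|\le\tau\}})$. We get
$$
\mu_n\{|f|>2^{-n}\tau\}\lesssim4^n\Phi(\tau),\qquad
\Phi(\tau)=\int\min\Big(\frac{|f|}\tau,\frac{|f|^2}{\tau^2}\Big)dm.
$$
Put $\beta=(2-s)/(r-s)$, so that $s(\beta-1)=\alpha$. Using the last estimate only for $\tau\ge2^{n\beta}$, we obtain
$$
\int|f|^sd\mu_n\lesssim2^{n\alpha}\mu_n(\T)+2^{n(2-s)}\int_{2^{n\beta}}^\infty\tau^{s-1}\Phi(\tau)\,d\tau.
$$
The sum of $2^{n(2-s)}$ over all $n$ with $2^{n\beta}\le\tau$ is $\lesssim\tau^{r-s}$. Since $1<r<2$,
$$
\int|f|^sd\mu\lesssim J+\int_0^\infty\tau^{r-1}\Phi(\tau)\,d\tau\lesssim J+\|f\|_r^r.
$$
It remains to normalize $f$ by $\|f\|_r^r=J$.
\end{proof}

\begin{Lem}\label{null}
If $g\in\Kth$ and $\Lambda^\alpha\le|g|^2$ $m$-a.e., then $\mu(\Sigma)=0$ and $\int\Lambda^\alpha d\mu\le\|g\|_2^2$ for every $\mu\in\M$.
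\end{Lem}

\begin{proof}
By continuity $\Lambda^\alpha\le|g|^2$ everywhere on $\T\setminus\Sigma$, so only the equality $\mu(\Sigma)=0$ needs proof. Clearly $m(\Sigma)=0$, and by Lemma \ref{outer} we may take $g$ outer.

Let $\zeta\in\Sigma$, $z=\rho\zeta$ with $0<\rho<1$, and $h=|\theta-\theta(z)|^2$. Then $u\le\Po h$ in $\D$, with equality at $z$. Let $h_0$ be equal to $h$ on the arc $\{t:|t-z|<4y(z)\}$ and to zero elsewhere, so that $\|h_0\|_1\le16y(z)u(z)$. For $t\in I_z\setminus\Sigma$ we have $d(t)\le|t-\zeta|\le3y(z)$. Hence $\Po_{z_t}\lesssim\Po_z$ outside that arc, and
$$
1/\Lambda(t)\asymp u(z_t)\le\Po h(z_t)\lesssim(\Po h_0)^*(t)+u(z).
$$
By \eqref{weak}, $\Lambda\gtrsim1/u(z)$ on a subset of $I_z$ of measure at least $m(I_z)/2$. Since $g$ is outer and $|g|\gtrsim1$ a.e., we conclude that
\begin{equation}\label{blow}
\log|g(z)|\ge c\log\frac1{u(z)}-C,\qquad c>0.
\end{equation}
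The restriction of $\mu$ to $\Sigma$ is singular. So for $\mu$-almost all $\zeta\in\Sigma$ we have $\mu(I_z)/m(I_z)\to\infty$ as $\rho\to1$. At such points $u(z)\to0$ by Lemma \ref{cover}, and $|g(z)|\to\infty$ by \eqref{blow}. But $g$ has finite angular limits $\mu$-a.e. Hence $\mu(\Sigma)=0$.
\end{proof}

\section{From embeddings to majorants}

Put $\kappa=r/(r-s)$ and
$$
B(\lambda)=\bigg(\frac{\|k_\lambda\|_p^s}{\|k_\lambda\|_2^2}\bigg)^{\kappa},\qquad\lambda\in\D.
$$
We first construct a majorant inside the disk, and then transfer it to the circle. The first step uses the following theorem of Marcus, Spielman and Srivastava. Its use for replacing a measure by a Bessel sequence is known from frame theory, see \cite{fs}.

\begin{Thm}[{\cite[Corollary 1.5]{mss}}]\label{mss}
Let $v_i$ be finitely many vectors in a finite-dimensional Hilbert space, with $\sum(\cdot,v_i)v_i=I$ and $\|v_i\|^2\le\delta$. For each positive integer $N$ they can be split into $N$ classes so that the sum of $(\cdot,v_i)v_i$ over any class has norm at most $(N^{-1/2}+\delta^{1/2})^2$.
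\end{Thm}

\begin{Prop}\label{inside}
Suppose that $\|f\|_{L^s(\mu)}\le E\|f\|_r$ for all $\mu\in\M$ and all continuous $f\in\Kth$. Then there is $g\in\Kth$ such that $\|g\|_2^2\lesssim E^{s\kappa}$ and
\begin{equation}\label{maj}
B(\lambda)\|k_\lambda\|_2^2\le|g(\lambda)|^2,\qquad\lambda\in\D.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} For real $v\in C(\T)$ let $q(v)$ be the infimum of $\sum\|g_j\|_2^2$ over finite families of continuous $g_j\in\Kth$ with $\sum|g_j|^2\ge v$ on $\T$. The continuous elements of $\Kth$ form a nonzero space invariant under the backward shift $S^*$. They have no common zero $\zeta\in\T$, since otherwise the identity $g(0)=g(\zeta)-\zeta(S^*g)(\zeta)$ would make all their Taylor coefficients vanish. So $q$ is a finite sublinear functional.

Let $f\in\Kth$ be continuous and nonzero. By the Hahn--Banach theorem there is a linear functional $L\le q$ with $L(|f|^s)=q(|f|^s)$. Since $q(v)=0$ for $v\le0$ and $q(|g|^2)\le\|g\|_2^2$ for continuous $g\in\Kth$, this functional is a measure from $\M$. Hence $q(|f|^s)\le E^s\|f\|_r^s$. By Lemma \ref{outer} there is an outer $g_f\in\Kth$ with $\|g_f\|_2^2\le2E^s\|f\|_r^s$ such that $|f|^s\le|g_f|^2$ on $\T$, and therefore in $\D$.

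\emph{Step 2.} Let $e_\lambda=k_\lambda/\|k_\lambda\|_2$. Suppose that finitely many points $\lambda_j\in\D$, not necessarily distinct, satisfy $\sum(\cdot,e_{\lambda_j})e_{\lambda_j}\le4I$. We claim that
\begin{equation}\label{bessel}
\sum_jB(\lambda_j)\le D,\qquad\text{where } D=CE^{s\kappa}.
\end{equation}
Step 1 and the density of continuous functions give
\begin{equation}\label{disc}
\sum_j\frac{|f(\lambda_j)|^s}{\|k_{\lambda_j}\|_2^2}\le8E^s\|f\|_r^s,\qquad f\in K^r_\theta.
\end{equation}
Applying $P_\theta$ to a function in $L^r$ that norms $k_{\lambda_j}$, we find $f_j\in K^r_\theta$ with $f_j(\lambda_j)=\|k_{\lambda_j}\|_p$ and $\|f_j\|_r\lesssim1$. Let $c_j=B(\lambda_j)^{1/r}$ and $f=\sum\pm c_jf_j$, with independent random signs. Since $s<r<2$,
$$
\mathbb E\|f\|_r^s\le\big(\mathbb E\|f\|_r^r\big)^{s/r}\lesssim\Big(\sum c_j^r\Big)^{s/r}.
$$
For each $j$, $|f(\lambda_j)|\ge c_j\|k_{\lambda_j}\|_p$ with probability at least $1/2$. As $s/r+1/\kappa=1$, the expectation of \eqref{disc} yields $\sum B(\lambda_j)\lesssim E^s(\sum B(\lambda_j))^{s/r}$. This is \eqref{bessel}.

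\emph{Step 3.} Let $F\subset\D$ be finite and let $H$ be the span of $e_\lambda$, $\lambda\in F$. Then
\begin{equation}\label{weights}
\sum_{\lambda\in F}\nu_\lambda B(\lambda)\le D\,\Big\|\sum_{\lambda\in F}\nu_\lambda(\cdot,e_\lambda)e_\lambda\Big\|\qquad\text{for all }\nu_\lambda\ge0.
\end{equation}
Indeed, it suffices to bound the left-hand side by $D$ when the norm on the right is at most $1$ and $\nu_\lambda=n_\lambda/N$ with integers $n_\lambda$, $N$. Take $n_\lambda$ copies of each vector $N^{-1/2}e_\lambda$. Add further vectors of norm at most $N^{-1/2}$ to get a decomposition of the identity of $H$. Theorem \ref{mss} splits our copies into $N$ classes, and the points of each class satisfy the assumption of Step 2. Averaging \eqref{bessel} over the classes gives \eqref{weights}.

\emph{Step 4.} There is an operator $R\ge0$ on $H$ with $\operatorname{tr}R\le D$ and $(Re_\lambda,e_\lambda)\ge B(\lambda)$ for $\lambda\in F$. Otherwise the compact convex set of vectors $((Re_\lambda,e_\lambda))_{\lambda\in F}$, where $R\ge0$ and $\operatorname{tr}R\le D$, could be strictly separated from the orthant $\{x:x_\lambda\ge B(\lambda)\}$. The coefficients of the separating functional would be nonnegative and would violate \eqref{weights}.

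Write $R=\sum(\cdot,g_j)g_j$. Lemma \ref{outer} gives $g\in\Kth$ with $\|g\|_2^2\le D$ that satisfies \eqref{maj} on $F$. Finally, let $F$ increase to a dense subset of $\D$ and take a weak limit point of these functions. Both sides of \eqref{maj} are continuous in $\lambda$.
\end{proof}

Fix $\gamma$ with $1/(1+\alpha)<\gamma<1$. We call $\lambda=\rho\xi$, where $1/2\le\rho<1$ and $\xi\in\T$, a \emph{stopping point} if the derivative of $u(\rho\xi)y(\rho\xi)^{-\gamma}$ with respect to $\rho$ is nonnegative at $\lambda$.

\begin{Lem}\label{stop}
If $\lambda$ is a stopping point, then $B(\lambda)\|k_\lambda\|_2^2\gtrsim u(\lambda)^{-\alpha}$.
\end{Lem}

\begin{proof}
Write $u=u(\lambda)$ and $y=y(\lambda)$. We have $\|k_\lambda\|_2^2=uy^{-\gamma}\cdot y^{\gamma-1}$. By the definition of a stopping point and by Lemma \ref{osc} for $g=k_\lambda$,
$$
\frac{1-\gamma}y\le\frac{\partial}{\partial\rho}\log\|k_{\rho\xi}\|_2^2
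\le\frac{2|k_\lambda'(\lambda)|}{\|k_\lambda\|_2^2}\le2\int\frac{d\pi_\lambda(t)}{|t-\lambda|}.
$$
The function $y/|t-\lambda|$ does not exceed $2$. Hence it is at least $(1-\gamma)/4$ on a set of $\pi_\lambda$-measure at least $(1-\gamma)/8$. Since $\theta$ carries $\pi_\lambda$ to $m$, the set where $|\theta-\theta(\lambda)|<(1-\gamma)/16$ has $\pi_\lambda$-measure at most $(1-\gamma)/16$. Thus $|k_\lambda|\gtrsim1/y$ on a set of $\pi_\lambda$-measure $\gtrsim1$, and
$$
\|k_\lambda\|_p^p=\frac uy\int|k_\lambda|^{p-2}d\pi_\lambda\gtrsim uy^{1-p}.
$$
In other words, $\|k_\lambda\|_p\gtrsim u^{1-1/r}y^{-1/r}$. Substitution gives $B(\lambda)\gtrsim yu^{-1-\alpha}$.
\end{proof}

\begin{Prop}\label{boundary}
If $g\in\Kth$ satisfies \eqref{maj}, then there is $G\in\Kth$ such that $\Lambda^\alpha\le|G|^2$ a.e. on $\T$ and $\|G\|_2^2\lesssim1+\|g\|_2^2$.
\end{Prop}

\begin{proof}
Put $a=\alpha/2$. By Lemma \ref{stop}, after multiplying $g$ by a constant we have $|g|\ge u^{-a}$ at all stopping points. We will join $z_\zeta$ to a stopping point by a path. Either this lower bound persists along the path, or $\zeta$ lies in a small exceptional set.

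\emph{Step 1. The paths.} Let $\delta>0$ be a small constant. Call $z=\rho\zeta$, $\zeta\in\T$, \emph{admissible} if $1-\rho\ge d(\zeta)/10$ and $u(z)\le\delta$. Since $y\lesssim u$, we may assume that $\rho\ge0.99$ for such points. Choose $b\in\Omega$ with $|b-\zeta|\le11(1-\rho)$, and let $z'=\rho b/|b|$.

The shorter arc of the circle $\{|w|=\rho\}$ from $z$ to $z'$ has length $\lesssim y(z)$, so $u\asymp u(z)$ on it by \eqref{sp}. If $|b|\le\rho$, then \eqref{sp} on the segment $[z,b]$ gives $u(b)\lesssim u(z)$, whereas $u(b)>1-\vep^2$. So we can fix $\delta$ in such a way that always $|b|>\rho$ and $u(z')<1-\vep^2$.

Then $uy^{-\gamma}$ is larger at $b$ than at $z'$. Hence the radial segment $[z',b]$ contains a first stopping point $\lambda$, and $uy^{-\gamma}$ does not increase along $[z',\lambda]$. Let $\Gamma_z$ be the arc from $z$ to $z'$ followed by the segment $[z',\lambda]$. For $w\in\Gamma_z$ we have $y(w)\le y(z)$ and $|w-z|\lesssim y(z)$. It follows that
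\begin{equation}\label{path}
\Po_w\lesssim\frac{y(z)}{y(w)}\Po_z,\qquad
1\le\frac{y(z)}{y(w)}\lesssim\Big(\frac{u(z)}{u(w)}\Big)^{1/\gamma},\qquad w\in\Gamma_z.
\end{equation}

\emph{Step 2. Good paths.} Let $\eta>0$ be another small constant. Call a point $w$ \emph{bad} if $Qg(w)>\eta u(w)^{-a}$. Suppose that $\Gamma_z$ has no bad points. By Lemma \ref{osc}, $|g'|\le\eta u^{-a}/y$ on $\Gamma_z$. On $[z',\lambda]$ we have $u(w)\ge u(\lambda)(y(w)/y(\lambda))^\gamma$ and $|dw|\le|dy|$. Therefore
$$
|g(\lambda)-g(z')|\le\eta u(\lambda)^{-a}\int_{y(\lambda)}^\infty\Big(\frac{y(\lambda)}{y}\Big)^{a\gamma}\frac{dy}y=\frac\eta{a\gamma}u(\lambda)^{-a}.
$$
For $\eta\le a\gamma/2$ this gives $|g(z')|\ge u(\lambda)^{-a}/2\ge u(z')^{-a}/2\gtrsim u(z)^{-a}$. Next, $|g(z)-g(z')|\lesssim\eta u(z)^{-a}$. If $z=z_\zeta$, then also $|g(\zeta)-g(z)|\lesssim\eta u(z)^{-a}$ by Lemma \ref{osc}. The constants here do not depend on $\eta$. So we can fix $\eta$ such that, for paths without bad points,
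\begin{equation}\label{good}
|g(z)|^2\gtrsim u(z)^{-\alpha},\qquad\text{and}\qquad|g(\zeta)|^2\gtrsim\Lambda(\zeta)^\alpha\quad\text{if }z=z_\zeta.
\end{equation}

\emph{Step 3. Bad points.} Let $\Psi(x)=\min(x,x^3)$. For $j\ge0$ put
$$
T_j=\frac\eta{2C_0}2^{j(a+1)},\qquad\psi_j=\Psi(|g|/T_j)\in L^1.
$$
Summing two geometric series, we get $\sum_jT_j^2\Psi(x/T_j)\lesssim x^2$. Hence
\begin{equation}\label{psi}
\sum_j2^{j(\alpha+2)}\|\psi_j\|_1\lesssim\|g\|_2^2.
\end{equation}
For $x\ge0$ and $0\le v\le2$ we have $xv\le v^{3/2}+2\Psi(x)$; for $x\le1$ this follows from Young's inequality. Together with \eqref{low} it gives
$$
Qg(w)\le T_j\big(C_0u(w)+2\Po\psi_j(w)\big).
$$
Choose $j$ by the condition $2^{-j-1}<u(w)\le2^{-j}$. Then $T_jC_0u(w)\le\eta u(w)^{-a}/2$. So if $w$ is bad, then
\begin{equation}\label{bad}
\Po\psi_j(w)\gtrsim2^{-j}.
\end{equation}

Let $Z_n$ be the set of admissible $z$ such that $2^{-n-1}<u(z)\le2^{-n}$ and $\Gamma_z$ contains a bad point. Let $U_n=\bigcup_{z\in Z_n}I_z$. By \eqref{path} and \eqref{bad}, for each $z\in Z_n$ there is $j\ge n-C$ with $\Po\psi_j(z)\gtrsim2^{-j-(j-n)/\gamma}$. So \eqref{weak} gives
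$$
m(U_n)\lesssim\sum_{j\ge n-C}2^{j+(j-n)/\gamma}\|\psi_j\|_1.
$$
Since $\alpha+1>1/\gamma$, we deduce from \eqref{psi} that
\begin{equation}\label{exc}
\sum_n2^{n(\alpha+1)}m(U_n)\lesssim\sum_j2^{j(\alpha+2)}\|\psi_j\|_1\sum_{n\le j+C}2^{(n-j)(\alpha+1-1/\gamma)}\lesssim\|g\|_2^2.
\end{equation}

\emph{Step 4. The majorant.} Lemma \ref{cover} gives $g_n\in\Kth$ with $|g_n|\ge1$ a.e. on $U_n$ and $\|g_n\|_2^2\lesssim2^nm(U_n)$. By \eqref{exc} and Lemma \ref{outer} there is $G\in\Kth$ with
$$
|G|^2=|k_0|^2+|g|^2+\sum_n2^{n\alpha}|g_n|^2\quad\text{a.e. on }\T,\qquad\|G\|_2^2\lesssim1+\|g\|_2^2.
$$
Let $\zeta\in\T\setminus\Sigma$. If $z_\zeta$ is not admissible, then $u(z_\zeta)>\delta$ and $\Lambda(\zeta)^\alpha\lesssim1\lesssim|k_0(\zeta)|^2$. If $z_\zeta\in Z_n$, then $\zeta\in U_n$ and $\Lambda(\zeta)\asymp2^n$. In the remaining case \eqref{good} applies. Thus $\Lambda^\alpha\lesssim|G|^2$ a.e. on $\T\setminus\Sigma$.

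It remains to show that $m(\Sigma)=0$. For almost all $\zeta\in\Sigma$, as $\rho\to1$ we have $u(\rho\zeta)\to0$ while $g(\rho\zeta)$ stays bounded. Since $d(\zeta)=0$, the points $\rho\zeta$ are eventually admissible, and by \eqref{good} their paths eventually contain bad points. So $\zeta$ belongs to infinitely many $U_n$. By \eqref{exc} such points form a null set. A constant multiple of $G$ is the required function.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
The implication $2)\Rightarrow3)$ is Lemma \ref{null}, and $3)\Rightarrow1)$ is Proposition \ref{suff}. Together they give $E^{s\kappa}\lesssim\inf\|g\|_2^2$.

Assume 1). Then $E<\infty$. Indeed, if the embedding norms for some $\mu_n\in\M$ exceeded $4^{n/s}$, the measure $\sum_{n\ge1}2^{-n}\mu_n\in\M$ would violate 1). Also $E\gtrsim1$, as one sees by taking $\mu=m$ and continuous functions close to $k_0$. Now Propositions \ref{inside} and \ref{boundary} give 2), with a majorant of squared norm $\lesssim E^{s\kappa}$.
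\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $s=1$. Then $\alpha=p-2$, $\kappa=p$, and \eqref{maj} is the inequality in 5). So the proof of Theorem \ref{t2} shows that $2)\Rightarrow5)\Rightarrow4)\Rightarrow2)$ and that $E^p\asymp\inf\|g\|_2^2$. The remaining implications follow the scheme of \cite{bbk}.

Let $Y_0$ be the linear span of the products $g\bar h$ with $g,h\in\Kth\cap L^\infty$. It is contained in
$$
Y=z\bar\theta\,(H^r\cap\bar z\theta^2H^r_-)=\{\bar\theta F:F\in K^r_{\theta^2},\ F(0)=0\}.
$$

$2)\Rightarrow1)$. Let $\|A\|\le1$. Write $A$ as a linear combination of $I$, $(I+\operatorname{Re}A)/2$ and $(I+\operatorname{Im}A)/2$. By Theorem \ref{quasi}, $A$ is represented by a measure $\mu$ with $c|\mu|\in\M$, where $c>0$ is absolute. By 4) and Lemma \ref{null}, $\mu$ is carried by $\T\setminus\Sigma$. Proposition \ref{suff}, applied to $\theta f$, gives $|\int f\,d\mu|\lesssim E\|f\|_r$ for $f\in Y_0$. Extending this functional to $L^r$, we obtain a symbol $\phi$ of $A$ with $\|\phi\|_p\lesssim E$. Thus $S_p\lesssim E$.

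$1)\Rightarrow3)$. We use 1) only for compact operators. The functions $\phi\in L^p$ for which $A_\phi$ is compact form a Banach space with the norm $\|\phi\|_p+\|A_\phi\|$. By the open mapping theorem there is $S<\infty$ such that each compact truncated Toeplitz operator $A$ has a symbol with $\|\phi\|_p\le S\|A\|$. Theorem \ref{dual} gives
\begin{equation}\label{xnorm}
\|f\|_X\le S\|f\|_r,\qquad f\in Y_0.
\end{equation}
If $\phi\in L^p$ annihilates $Y_0$, then $A_\phi=0$. Hence $\phi\in\theta H^2+\overline{\theta H^2}$, and $\phi$ annihilates $Y\cap L^2$. The latter set is dense in $Y$, because $K_{\theta^2}$ is dense in $K^r_{\theta^2}$ and $\theta Y$ is a closed hyperplane of $K^r_{\theta^2}$. So $Y_0$ is dense in $Y$. Since $X$ is complete and continuously embedded in $L^1$, \eqref{xnorm} extends to $Y$. This proves 3).

$3)\Rightarrow2)$. By the closed graph theorem, \eqref{xnorm} holds on $Y$ with some $S$. Any $F\in K^r_{\theta^2}$ can be written as $c\,(1-\overline{\theta(0)}{}^2\theta^2)+zf$, where $f\in H^r\cap\bar z\theta^2H^r_-$ and $|c|+\|f\|_r\lesssim\|F\|_r$. Take a representation \eqref{fact} of $f$ with $\|g_n\|_2=\|h_n\|_2$ and $\sum\|g_n\|_2^2\lesssim S\|F\|_r$. Lemma \ref{outer} gives $g\in\Kth$ with $|f|\le|g|^2$ in $\D$ and $\|g\|_2^2\lesssim S\|F\|_r$. For continuous $F$ and $\mu\in\M$ we pass to angular limits and get $\int|F|\,d\mu\lesssim(1+S)\|F\|_r$.

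In the last two arguments one may take any $S>S_p$, so $E\lesssim1+S_p$. Finally, $S_p\gtrsim1$, because $\|k_0\|_2^2=\int\phi|k_0|^2dm\le4\|\phi\|_p$ for each symbol $\phi$ of the identity. Hence $S_p\asymp E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leb}]
Condition 4) clearly implies $\Lambda\in L^{p-2}(m)$. Now let $\Lambda\in L^{p-1}(m)$, so that $m(\Sigma)=0$. Let $U_n$ be the union of the arcs $I_{z_\zeta}$ with $2^n\le\Lambda(\zeta)<2^{n+1}$. By Lemma \ref{osc}, $\Lambda\asymp2^n$ on $U_n$. The functions $g_n$ provided by Lemma \ref{cover} therefore satisfy
$$
\sum_n2^{n(p-2)}\|g_n\|_2^2\lesssim\sum_n2^{n(p-1)}m(U_n)\lesssim\int\Lambda^{p-1}dm,
$$
and Lemma \ref{outer} gives 4).
\end{proof}

\section{Examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{rad}]
Put $a_n=1-\delta_n$, $R_n=(\delta_n/\delta_{n+1})^{1/2}$ and $x_n=(\delta_n\delta_{n+1})^{1/2}$. The $n$th term of \eqref{series} equals $\delta_nR_n^{p-2}=\delta_{n+1}R_n^p$.

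Let $z\in\overline\D\setminus\{1\}$, $x=|1-z|$, and let $n\ge0$ be the first index with $\delta_{n+1}\le x$. Then $|1-a_jz|\asymp x+\delta_j$, and
$$
V(z):=\sum_j\frac{1-a_j^2}{|1-a_jz|^2}\asymp\frac1{\delta_n}+\frac{\delta_{n+1}}{x^2}\lesssim\frac1x.
$$
On $\T\setminus\{1\}$ we have $V=|\theta'|$. In $\D$ we have $1-e^{-yV}\le u\le yV\lesssim y/x\le2$. Hence $\|k_z\|_2^2\asymp V(z)$, and $\Omega$ lies in a Stolz angle at the point $1$. Thus on $\T\setminus\{1\}$
$$
d\asymp x,\qquad\Lambda\asymp\Big(\frac x{\delta_n}+\frac{\delta_{n+1}}x\Big)^{-1}.
$$
Integration gives
\begin{equation}\label{lp}
\int\Lambda^{p-1}dm\asymp\sum_n\delta_nR_n^{p-2},\qquad p>2.
\end{equation}
So \eqref{series} is sufficient by Corollary \ref{leb}.

For the converse take $\zeta_n\in\T$ with $|1-\zeta_n|=x_n$, and let $\mu$ have the mass $\delta_n$ at each $\zeta_n$. The Malmquist--Walsh orthonormal basis $\{f_j\}$ of $\Kth$ satisfies $|f_j(z)|\lesssim\delta_j^{1/2}/(x+\delta_j)$. Hence $\delta_n^{1/2}|f_j(\zeta_n)|\lesssim2^{-|j-n|/2}$. Such a matrix is bounded on $\ell^2$, so $\mu\in\C_2(\theta)$. Since $\Lambda(\zeta_n)\asymp R_n$, condition 3) of Theorem \ref{t2} with $\alpha=p-2$ implies \eqref{series}.

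Finally, $k_z=\sum\overline{f_j(z)}f_j$ and $\|f_j\|_p\lesssim\delta_j^{1/p-1/2}$. Therefore
$$
\|k_z\|_p\lesssim\sum_j\frac{\delta_j^{1/p}}{x+\delta_j}\lesssim\frac{\delta_n^{1/p}}{\delta_n}+\frac{\delta_{n+1}^{1/p}}x
\lesssim\big(1+\delta_{n+1}^{1/p}R_n\big)V(z),
$$
where we used $V(z)\gtrsim1/(xR_n)$. This proves the last assertion.
\end{proof}

\begin{Ex}
Let $2<p_0<\infty$, let $\delta_1$ be small enough, and define $\delta_{n+1}$ for $n\ge1$ by $\delta_{n+1}^{p_0/2-1}=\delta_n^{p_0/2}$. Then all bounded truncated Toeplitz operators have $L^p$ symbols exactly when $p<p_0$, although \eqref{test} holds for $p=p_0$. By \eqref{lp}, $\Lambda\in L^q(m)$ for all $q<p_0-1$. So the exponent $p-1$ in Corollary \ref{leb} cannot be lowered.

The rule $\delta_{n+1}^{p_0/2-1}=n^2\delta_n^{p_0/2}$ gives the range $2\le p\le p_0$, and the rule $\delta_{n+1}=e^{-1/\delta_n}$ gives only $p=2$. For $\delta_n=2^{-n^2}$ all finite $p$ are allowed, but $\Lambda$ is unbounded and $\theta$ is not one-component.
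\end{Ex}

\begin{Ex}
We show that the exponent $p-2$ in Corollary \ref{leb} cannot be raised. Given integers $N_n\ge2$, let $\theta$ be the Blaschke product with the zeros $1-2^{-n}$, $n\ge0$, and
$$
b_{n,j}=(1-2^{-n}N_n^{-2})\exp\big(i2^{-n}(1+j/N_n)\big),\qquad n\ge1,\quad0\le j\le N_n/2.
$$
These zeros are separated and satisfy the Carleson measure condition, so they form an interpolating sequence. Hence, for small $\vep$, the set $\Omega$ lies within pseudohyperbolic distance $1/2$ of them \cite[Chapter X]{ga}, and $d$ is comparable to the distance $d_0$ to the zero set.

The real zeros alone give $|\theta'(\zeta)|\gtrsim1/|1-\zeta|$. So $\Lambda(\zeta)\lesssim1$ when $d_0(\zeta)\ge|1-\zeta|/4>0$. If $d_0(\zeta)<|1-\zeta|/4$, the nearest zero is some $b_{n,j}$ with $2^{-n}\asymp|1-\zeta|$, and
$$
d_0|\theta'|\gtrsim2^nd_0+2^{-n}N_n^{-2}/d_0\ge2/N_n.
$$
Lemma \ref{cover}, applied to the real zeros, gives $\mu\{\zeta:|1-\zeta|\le x\}\lesssim x$ for $\mu\in\M$. Hence $\int\Lambda^qd\mu\lesssim\sum2^{-n}N_n^q$ for all $q>0$.

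In the other direction, let $\zeta=\exp(i2^{-n}(1+x/N_n))$ with $0\le x\le N_n/2$ and $\operatorname{dist}(x,\mathbb Z)\ge1/4$. Then $d(\zeta)\lesssim2^{-n}/N_n$ and $|\theta'(\zeta)|\lesssim2^n$. For each $n$ these points fill a set of measure $\asymp2^{-n}$, so $\int\Lambda^qdm\asymp\sum2^{-n}N_n^q$.

Now choose $N_n$ so that this series converges exactly for $q\le p-2$. By Theorem \ref{t2} the conditions of Theorem \ref{t1} hold, while $\Lambda\notin L^q(m)$ for every $q>p-2$.
\end{Ex}

\end{document}
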